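\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\PP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bx}{Box}

\title{Slow entropy of unipotent actions along arbitrary F{\o}lner sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

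\begin{abstract}
We study the polynomial slow entropy of a connected unipotent group, not necessarily abelian, acting on a finite volume homogeneous space $G/\Gamma$. For word balls and weighted boxes we show that the metric and topological slow entropies agree, and we compute them from the Lie algebra. We then prove a sharp lower bound $h_*$ valid for every F{\o}lner sequence. Unless the action is central, the pairs of metric and topological slow entropies that occur are exactly those with $h_*\le h_\mu\le\htop\le\infty$. This extends the theorem of Kanigowski, Kunde, Vinhage and Wei on abelian actions and answers their question about the choice of F{\o}lner sequence.
\end{abstract}

\section{Introduction}

Classical entropy records the exponential growth rate of the number of distinguishable orbit segments, so it does not separate systems whose orbits diverge polynomially. The slow entropy of Katok and Thouvenot \cite{KT} measures this growth at other scales; see \cite{KKW} for a survey. It is defined for an action of an amenable group together with a F{\o}lner sequence. Classical entropy does not depend on that sequence, but there is no such principle for slow entropy.

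In homogeneous dynamics, Kanigowski, Vinhage and Wei \cite{KVW} computed the polynomial slow entropy of quasi-unipotent flows along intervals. Kanigowski, Kunde, Vinhage and Wei \cite[Theorem 1.1]{KKVW} treated abelian unipotent actions along the balls of a norm, and asked whether other F{\o}lner sequences give the same value \cite[Remark 1.2]{KKVW}. Recently Imomov \cite{Im} extended the formula of \cite{KVW} to single translations of $S$-arithmetic quotients. In this paper the acting group need not be abelian and the F{\o}lner sequence is arbitrary.

Let $G$ be a connected Lie group with Lie algebra $\g$ of dimension $d$, let $\Gamma$ be a lattice, and let $\mu$ be the Haar probability measure on $X=G/\Gamma$. Let $\uu\subset\g$ be a subalgebra of dimension $k\ge1$ which is \emph{$\ad$-unipotent}: $\ad_W$ is nilpotent on $\g$ for every $W\in\uu$. The simply connected nilpotent group $U=\exp\uu$ acts on $X$ by left translations. We write $|\cdot|$ for its Haar measure, which is Lebesgue measure in exponential coordinates.

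A \emph{weight system} $w$ is a basis $e_1,\dots,e_k$ of $\uu$ together with numbers $w_i>0$ such that $[e_i,e_j]\in\operatorname{span}\{e_l:w_l\ge w_i+w_j\}$. It defines the boxes
\[
Q_n^w=\Big\{\exp\sum_i s_ie_i:\ |s_i|\le n^{w_i}\Big\},\qquad n\ge1 .
\]
A \emph{word} is an operator $\ad_{e_{i_1}}\cdots\ad_{e_{i_m}}$ on $\g$ with $m\ge0$, and its \emph{weight} is $w_{i_1}+\dots+w_{i_m}$. Let $\g_{\le a}$ be the common kernel of the words of weight $>a$, and $\g_{<a}$ that of the words of weight $\ge a$. Put
\begin{equation}\label{eq:hstar}
\varphi(w)=\sum_{a\ge0}a\dim(\g_{\le a}/\g_{<a}),\qquad |w|=\sum_iw_i,\qquad h_*=\inf_w\frac{\varphi(w)}{|w|}.
\end{equation}
Finally, let $\uu=\uu^1\supset\uu^2\supset\cdots$ be the lower central series, and set
\[
\tilde\g_i=\{Y\in\g:\ad_{W_1}\cdots\ad_{W_{i+1}}Y=0\text{ for all }W_1,\dots,W_{i+1}\in\uu\}.
\]
Our main theorem is the following.

\begin{theorem}\label{thm:main}
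Let $\uu\subset\g$ be any $\ad$-unipotent subalgebra.
\begin{enumerate}
\item[(a)] Along the boxes $Q_n^w$, the metric and topological polynomial slow entropies of the $U$-action on $G/\Gamma$ both equal $\varphi(w)/|w|$. Along the word balls $V^n$, where $V$ is a compact symmetric neighborhood of the identity in $U$, both equal
\begin{equation}\label{eq:word}
\frac{\sum_{i\ge1}i\dim(\tilde\g_i/\tilde\g_{i-1})}{\sum_{j\ge1}j\dim(\uu^j/\uu^{j+1})}.
\end{equation}
\item[(b)] Along every F{\o}lner sequence, $h_*\le\underline h_\mu\le\underline h_{\mathrm{top}}$.
\item[(c)] Suppose that $\uu$ is not central in $\g$. Whenever $h_*\le a\le b\le\infty$, there is a F{\o}lner sequence along which $h_\mu=a$ and $\htop=b$.
\end{enumerate}
\end{theorem}

\begin{remark}
For abelian $\uu$ and $V$ the unit ball of a norm, \eqref{eq:word} is \cite[Theorem 1.1]{KKVW}. If $\uu$ is central, all slow entropies vanish. By (c), this is the only case in which the slow entropy is independent of the F{\o}lner sequence. For the sequence $[-n,n]\times[-n^2,n^2]$ proposed in \cite{KKVW}, the first row action on $\mathrm{SL}_3(\R)/\Gamma$ has slow entropy $13/3$, while norm balls give $4$ (Section \ref{sec:firstrow}).
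\end{remark}

Parts (a) and (b) come from two estimates for individual sets of times. Fix a Euclidean norm on $\g$. For a nonempty bounded set $F\subset U$, let
\[
\|Y\|_F=\sup_{u\in F}\|\Ad(u)Y\|,\qquad \Omega_F=\{Y\in\g:\|Y\|_F\le1\},\qquad J(F)=\frac{\vol\Omega_{\{e\}}}{\vol\Omega_F}.
\]
Call $F$ \emph{$\kappa$-thick} if $|F|\ge\kappa|\operatorname{conv}(\log F)|$. The Bowen and Hamming covering numbers $N_B$ and $N_H$ are recalled in Sections \ref{sec:deftop} and \ref{sec:defmet}.

\begin{theorem}\label{thm:thick}
Let $F$ range over the compact subsets of $U$ of positive measure that contain $e$.
\begin{enumerate}
\item[(i)] For all $\PP,\ve,\delta,K$ there is $C$ such that $N_H(F,\ve,\PP)$ and $N_B(F,\delta,K)$ are at most $CJ(F)$ for every $F$.
\item[(ii)] For every $\kappa\in(0,1]$ there are $\PP,\delta,K$ and $c>0$ such that $N_H(F,\frac1{10},\PP)$ and $N_B(F,\delta,K)$ are at least $cJ(F)$ for every $\kappa$-thick $F$.
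\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $h<h_*$ there are a finite partition $\PP$ and $\ve,c>0$ such that
\[
N_H(F,\ve,\PP)\ge c\,|F|^h
\]
for every bounded measurable set $F\subset U$ of positive measure.
\end{theorem}

For a flow, $h_*$ is the exponent found in \cite{KVW}. Thus, at the level of exponents, no set of times is less complex than an interval of the same length. For the horocycle flow, every set $F\subset\R$ requires at least $|F|^{3-o(1)}$ Hamming balls. We do not know whether Theorem \ref{thm:lower} holds at the endpoint $h=h_*$; this does not affect slow entropy.

One might hope for a Lie-theoretic formula for each individual F{\o}lner sequence. No such formula exists.

\begin{proposition}\label{prop:lattice}
There are a nilpotent group $G$, a one-dimensional subalgebra $\uu$, a F{\o}lner sequence in $U$, and two lattices $\Gamma_1,\Gamma_2\subset G$ such that $h_\mu=\htop=s$ on $G/\Gamma_s$ for $s=1,2$.
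\end{proposition}

The proof of Theorem \ref{thm:thick} follows the strategy of \cite{KVW,KKVW}: polynomial divergence and a covering argument show that Hamming closeness implies Bowen closeness. Working along line segments makes the argument uniform in the shape of $F$ and removes the need for commutativity. For a general $F$ this strategy fails, because two orbits can separate and meet again in the gaps of $F$. We find instead a nested chain of about $\log|F|$ subsets of $F$, each of which forces a definite loss in the measure of a Hamming ball. The chain is built from two estimates in real geometry. The first is a sublevel set bound, similar in spirit to Gressman's nonconcentration inequalities \cite{Gr1,Gr2}, where bounds on multiplicity also play a key role. The second is a log-convexity property of tubes around semialgebraic sets, related to the Vitushkin-type bounds in \cite{YC}. Both are proved below. No ergodicity or mixing is used.

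\subsection*{Plan of the paper}
The definitions are in Sections \ref{sec:deftop} and \ref{sec:defmet}, and preliminaries are in Section \ref{sec:prelim}. Section \ref{sec:top} bounds the number of Bowen balls and computes $J(Q_n^w)$. Section \ref{sec:thick} proves Theorems \ref{thm:thick} and \ref{thm:main}(a). Section \ref{sec:general} proves Theorems \ref{thm:lower} and \ref{thm:main}(b), and Section \ref{sec:range} proves Theorem \ref{thm:main}(c). Section \ref{sec:examples} contains examples, the proof of Proposition \ref{prop:lattice}, and extensions to quasi-unipotent actions and other invariant measures.

\subsection{Topological slow entropy}\label{sec:deftop}
A \emph{F{\o}lner sequence} is a sequence of compact sets $F_n\subset U$ of positive measure, containing $e$, such that $|gF_n\triangle F_n|/|F_n|\to0$ uniformly for $g$ in compact sets. In particular $|F_n|\to\infty$. Give $X$ the metric $\dist$ induced by the right invariant Riemannian metric on $G$. For compact $K\subset X$, let $N_B(F,\delta,K)$ be the least number of balls of radius $\delta$ for the Bowen metric $\sup_{u\in F}\dist(ux,uy)$ that cover $K$.

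\begin{definition}
The lower topological polynomial slow entropy along $(F_n)$ is
\[
\underline h_{\mathrm{top}}=\sup_K\lim_{\delta\to0}\liminf_{n\to\infty}\frac{\log N_B(F_n,\delta,K)}{\log|F_n|}.
\]
The upper one is defined with $\limsup$. When they agree, we write $\htop$.
\end{definition}

\subsection{Metric slow entropy}\label{sec:defmet}
For a finite Borel partition $\PP$ of $X$, let $\PP(x)$ be the atom containing $x$. The Hamming distance between $x$ and $y$ is the proportion of $u\in F$ with $\PP(ux)\ne\PP(uy)$. Let $N_H(F,\ve,\PP)$ be the least number of Hamming balls of radius $\ve$ whose union has measure greater than $1-\ve$.

\begin{definition}
The lower metric polynomial slow entropy along $(F_n)$ is
\[
\underline h_\mu=\sup_\PP\lim_{\ve\to0}\liminf_{n\to\infty}\frac{\log N_H(F_n,\ve,\PP)}{\log|F_n|}.
\]
The upper one is defined with $\limsup$. When they agree, we write $h_\mu$.
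\end{definition}

These are the volume-normalized invariants of \cite{KKVW}.

\section{Preliminaries on homogeneous spaces and polynomial maps}\label{sec:prelim}

The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Norms and measures}
Call a norm $p$ on $\g$ \emph{submultiplicative} if $p([Y,Y'])\le p(Y)p(Y')$. We scale $\|\cdot\|$ so that it is submultiplicative. Then so is $M\|\cdot\|_F$ for every $F$ and $M\ge1$, and so is the maximum of two such norms. Dynkin's form of the Baker--Campbell--Hausdorff series is majorized by $-\log(2-e^{p(Y)+p(Y')})$. Hence, for submultiplicative $p$,
\begin{equation}\label{eq:BCH}
p(Y),\,p(Y')\le r\le\tfrac1{10}\quad\Longrightarrow\quad\exp Y\exp Y'=\exp Y''\ \text{ with }p(Y'')\le3r.
\end{equation}
For $u\in U$, $Y\in\g$ and $x\in X$ we have
\[
u\exp(Y)x=\exp(\Ad(u)Y)ux,\qquad\det\Ad(u)=1,\qquad\dist(\exp(Y)x,x)\le\|Y\|.
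\]

Normalize the Lebesgue measure $\vol$ on $\g$ to agree at $0$ with the Haar measure that induces $\mu$. Fix $r_0\le\frac1{10}$ such that, on $\{\|Y\|\le r_0\}$, the exponential map is injective and the density of Haar measure lies between $\frac12$ and $2$. Say that $r\in(0,r_0/3]$ is \emph{admissible} for a compact set $K\subset X$ if $Y\mapsto\exp(Y)x$ is injective on $\{\|Y\|\le3r\}$ for every $x\in K$. All small $r$ are admissible. Translating by $u$ gives the following.

\begin{lemma}\label{lem:measure}
Let $A\subset\g$ be open or closed, $x\in X$ and $u\in U$. If $\|\Ad(u)Y\|\le r_0$ on $A$, then $\mu(\exp(A)x)\le2\vol A$. If $ux\in K$ and $\|\Ad(u)Y\|\le3r$ on $A$, with $r$ admissible for $K$, then $\mu(\exp(A)x)\ge\frac12\vol A$.
\end{lemma}

\subsection{Partitions and covering numbers}
A \emph{$(K,\eta)$-partition} consists of $X\setminus K$ and finitely many Borel subsets of $K$, such that any two points $x,y$ of one of these subsets satisfy $y=\exp(Y)x$ with $\|Y\|\le\eta$. It exists for every compact $K$ and $\eta>0$. Given such a partition $\PP$, put
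\[
E(x,y)=\{u\in U:\ ux\in K,\ \PP(ux)=\PP(uy)\}.
\]
The first part of the next lemma is a form, uniform in $F$, of the Goodwyn-type inequality of \cite{KT}.

\begin{lemma}\label{lem:cover}
Let $0<\ve\le\frac1{10}$, and let $F$ be bounded and of positive measure.
\begin{enumerate}
\item[(i)] For every $\PP$ there are a compact set $K'$ and $\delta>0$, independent of $F$, such that $N_H(F,\ve,\PP)\le N_B(F,\delta,K')$.
\item[(ii)] If $\PP$ is a $(K,\eta)$-partition and $\mu(K)\ge1-\ve^2$, then
\[
2N_H(F,\ve,\PP)\cdot(\mu\times\mu)\{(x,y):|E(x,y)\cap F|\ge(1-3\ve)|F|\}\ge1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose compact subsets of the atoms whose union $K'$ has measure greater than $1-\ve^2/8$. Let $2\delta$ be smaller than their mutual distances. Let $X_0$ consist of the $x\in K'$ for which the proportion of $u\in F$ with $ux\notin K'$ is less than $\ve/2$. By Fubini's theorem and Markov's inequality, $\mu(X_0)>1-\ve$. Two points of $X_0$ in one Bowen ball of radius $\delta$ are at Hamming distance less than $\ve$. This proves (i).

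(ii) Now let $X_0$ consist of the $x$ for which the proportion of $u\in F$ with $ux\notin K$ is at most $\ve$. Then $\mu(X_0)\ge1-\ve$. An optimal Hamming cover gives $N=N_H(F,\ve,\PP)$ disjoint sets $A_i\subset X_0$ of Hamming diameter at most $2\ve$ and total measure at least $1-2\ve$. Each $A_i\times A_i$ lies in the set in the statement, and $\sum\mu(A_i)^2\ge(1-2\ve)^2/N\ge1/(2N)$.
\end{proof}

\subsection{Polynomials and semialgebraic sets}
The Brudnyi--Ganzburg inequality \cite{BG} states that, if $f$ is a polynomial of degree at most $D$ on $\R^k$, $\mathcal C$ is a convex body, and $A\subset\mathcal C$ has positive measure, then
\begin{equation}\label{eq:BG}
\sup_{\mathcal C}|f|\le\big(4k|\mathcal C|/|A|\big)^D\sup_A|f|.
\end{equation}

A \emph{semialgebraic family} of sets or maps is one that depends semialgebraically on finitely many real parameters. We use three standard facts \cite{vdD}. A point can be chosen from each nonempty member of such a family, semialgebraically in the parameters. A semialgebraic map is $C^1$ outside a null set. The number of isolated points of a member of such a family is uniformly bounded. By the last fact and the area formula, the maps $\Phi$ of a fixed semialgebraic family, from subsets of $\R^m$ to $\R^m$, satisfy
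\begin{equation}\label{eq:area}
\int_A|\det D\Phi|\le C\,|\Phi(A)|
\end{equation}
for all semialgebraic $A$ in their domains, where $C$ depends only on the family.

\section{Bowen balls and topological slow entropy}\label{sec:top}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{thm:thick}(i)]
Let $r\le\delta/3$ be admissible for $K$. Choose a maximal family of points $x_i\in K$ for which the sets $\exp(r\Omega_F)x_i$ are disjoint. Since $e\in F$, Lemma \ref{lem:measure} shows that each of these sets has measure at least $\frac12r^d\vol\Omega_F$. So there are at most $CJ(F)$ points. For any $x\in K$, the set $\exp(r\Omega_F)x$ meets some $\exp(r\Omega_F)x_i$, and then $\dist(ux,ux_i)\le2r<\delta$ for all $u\in F$. This bounds $N_B$. The bound on $N_H$ follows from Lemma \ref{lem:cover}(i) and monotonicity in $\ve$.
\end{proof}

\subsection{Polynomial divergence on weighted boxes}
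\begin{lemma}\label{lem:box}
The boxes $Q_n=Q_n^w$ form a F{\o}lner sequence, $|Q_n|=|Q_1|n^{|w|}$, and $cn^{\varphi(w)}\le J(Q_n)\le Cn^{\varphi(w)}$.
\end{lemma}

\begin{proof}
The volume formula is clear. Give the coordinates $s_i,s_i'$ the weight $w_i$. The $l$-th coordinate of $\log(\exp s\exp s')$ is $s_l+s_l'$ plus a polynomial whose monomials involve both $s$ and $s'$ and have weight at most $w_l$. Hence $Q_nQ_n\subset Q_{Cn}$, and $gQ_n\subset Q_{(1+o(1))n}$ uniformly for $g$ in compact sets. The second inclusion gives the F{\o}lner property.

Choose a basis $Y_1,\dots,Y_d$ of $\g$ and degrees $a_j\ge0$ such that $\g_{\le a}=\operatorname{span}\{Y_j:a_j\le a\}$ for every $a$. Then $\sum a_j=\varphi(w)$. By Engel's theorem, words with $d$ or more letters vanish. Since words of weight $>a_j$ kill $Y_j$, expanding the exponential gives $\|Y_j\|_{Q_n}\le Cn^{a_j}$. This proves the upper bound for $J$.

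For the lower bound, let $M=\ad_{e_{i_1}}\cdots\ad_{e_{i_m}}$ be a word of weight $a$ with $m<d$. The products
\[
u(t)=\exp(t_1n^{w_{i_1}}e_{i_1})\cdots\exp(t_mn^{w_{i_m}}e_{i_m}),\qquad t\in[-1,1]^m,
\]
lie in $Q_{C_0n}$ for a constant $C_0$. The coefficient of $t_1\cdots t_m$ in the polynomial $\Ad(u(t))Y$ is $n^aMY$. So $\|MY\|\le Cn^{-a}$ for $Y\in\Omega_{Q_{C_0n}}$. The words of weight $a$ vanish on $\g_{<a}$, and their common kernel in $\g_{\le a}$ is exactly $\g_{<a}$. Therefore, once the coordinates of $Y$ of degree $>a$ are fixed, those of degree $a$ are confined to a set of diameter $Cn^{-a}$. Fubini's theorem gives $\vol\Omega_{Q_{C_0n}}\le Cn^{-\varphi(w)}$.
\end{proof}

\section{Metric slow entropy along thick F{\o}lner sets}\label{sec:thick}

\begin{proposition}\label{prop:convex}
For every $\kappa\in(0,1]$ and compact $K\subset X$ there are $\eta,C>0$ with the following property. If $\PP$ is a $(K,\eta)$-partition, $\mathcal C\subset\uu$ is a convex body and $Q=\exp\mathcal C$, then for every $x\in X$
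\[
\mu\{y:|E(x,y)\cap Q|\ge\kappa|Q|\}\le C/J(Q).
\]
\end{proposition}

\begin{proof}
Let $M=(8k/\kappa)^d$ and $\beta=\kappa/(2k)$. Choose $r\le r_0/M$ admissible for $K$, and $\eta<r$ with $8(\eta/r)^{1/d}\le\beta$. Fix $y$ in the set to be estimated, and put
\[
E=\log E(x,y),\qquad\mathcal Y=\{Y\in\g:\exp(Y)x=y\},\qquad f_Y(s)=\|\Ad(\exp s)Y\|^2.
\]
Each $f_Y$ is a polynomial on $\uu$ of degree at most $2d$. If $s\in E$, there is $Y(s)\in\mathcal Y$ with $f_{Y(s)}(s)\le\eta^2$. By admissibility at the point $\exp(s)x\in K$, it is the only $Y\in\mathcal Y$ with $f_Y(s)<r^2$.

We claim that, if $E$ has density greater than $\beta$ in a closed segment $\sigma\subset\uu$, then some $Y\in\mathcal Y$ satisfies $f_Y<r^2$ on all of $\sigma$. Suppose not. For $s\in E\cap\sigma$, let $I_s$ be the component of $\sigma\cap\{f_{Y(s)}<r^2\}$ containing $s$. It is a proper subinterval of $\sigma$, so $f_{Y(s)}=r^2$ at one of its endpoints. By uniqueness, $f_{Y(s)}\le\eta^2$ on $E\cap I_s$. The one-dimensional case of \eqref{eq:BG} gives
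\[
\operatorname{length}(E\cap I_s)\le4(\eta/r)^{1/d}\operatorname{length}(I_s).
\]
Any compact subset of $E\cap\sigma$ is covered by finitely many $I_s$ with multiplicity at most two. So $E$ has density at most $8(\eta/r)^{1/d}\le\beta$ in $\sigma$, a contradiction.

Fix $s_0\in E\cap\mathcal C$, and write $\mathcal C$ as the union of the segments from $s_0$ to its boundary. By integration in polar coordinates, the segments in which $E$ has density at most $\beta$ contain a part of $E$ of measure at most $k\beta|\mathcal C|=\kappa|\mathcal C|/2$. The remaining segments therefore fill a set of measure at least $\kappa|\mathcal C|/2$. Each of them contains $s_0$, so the vector given by the claim is $Y(s_0)$. Now \eqref{eq:BG} gives $f_{Y(s_0)}\le M^2r^2$ on $\mathcal C$. Thus $y\in\exp(Mr\Omega_Q)x$, and Lemma \ref{lem:measure} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:thick}(ii) and \ref{thm:main}(a)}
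Choose $K$ with $\mu(K)\ge0.99$, and a partition $\PP$ as in Proposition \ref{prop:convex} for the parameter $\kappa/2$. Let $F$ be $\kappa$-thick and $Q=\exp(\operatorname{conv}\log F)$. If $|E(x,y)\cap F|\ge0.7|F|$, then $|E(x,y)\cap Q|\ge\kappa|Q|/2$. Lemma \ref{lem:cover}(ii) therefore gives
\[
N_H(F,\tfrac1{10},\PP)\ge cJ(Q)\ge cJ(F).
\]
The bound for $N_B$ follows from Lemma \ref{lem:cover}(i). This proves Theorem \ref{thm:thick}.

The boxes $Q_n^w$ are $1$-thick, so Lemma \ref{lem:box} shows that both slow entropies along them equal $\varphi(w)/|w|$.

For word balls, take a basis adapted to the lower central series, and give weight $j$ to its vectors in $\uu^j\setminus\uu^{j+1}$. Then $|w|$ is the denominator of \eqref{eq:word}. A word of weight $>i$ is a linear combination of words with more than $i$ letters, and a word with more than $i$ letters has weight $>i$. So $\g_{\le i}=\tilde\g_i$, and $\varphi(w)$ is the numerator of \eqref{eq:word}. By Guivarc'h's ball-box theorem \cite{Gu}, $Q^w_{n/C}\subset V^n\subset Q^w_{Cn}$ for large $n$. Moreover $|V^n|/n^{|w|}$ has a positive limit \cite{Br}, so the $V^n$ are F{\o}lner. They are uniformly thick, and $J(V^n)$ is comparable to $n^{\varphi(w)}$. Theorem \ref{thm:thick} gives \eqref{eq:word}.\qed

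\section{Metric slow entropy along arbitrary F{\o}lner sets}\label{sec:general}

Theorem \ref{thm:lower} is trivial for $h\le0$, so we assume $0<h<h_*$. Then $\ad$ is injective on $\uu$. Indeed, suppose that $\uu$ meets the center of $\g$ in $\mathfrak z\ne0$. Lift a weight system of $\uu/\mathfrak z$ and give a basis of $\mathfrak z$ a large weight $t$. Then $\varphi$ does not depend on $t$ while $|w|\ge t$, so $h_*=0$.

We identify $\g$ with Euclidean $\R^d$. In Sections \ref{sec:sublevel}--\ref{sec:step}, constants depend only on $\g$, $\uu$, their norms and measures, and the exponent in question.

\subsection{A sublevel set estimate}\label{sec:sublevel}
Let $O$ be an orthogonal matrix and $a=(a_1,\dots,a_d)$, with $0\le a_1\le\dots\le a_d$. The entries $A_{ij}(W)$ of $O^{-1}\ad_WO$ are linear forms in $W$, and they span $\uu^*$. Define the \emph{cost} of $A_{ij}$ to be $(a_j-a_i)^+$.

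\begin{lemma}\label{lem:cost}
For $0<h'<h_*$ there is $c>0$ such that, for every $(O,a)$, some $k$ of the forms $A_{ij}$ have total cost at most $\sum a_i/h'$ and determinant at least $c$ in absolute value.
\end{lemma}

\begin{proof}
Let $\omega(O,a)$ be the least total cost of $k$ linearly independent forms $A_{ij}$. It suffices to prove that $\omega(O,a)\le\sum a_i/h_*$. Indeed, we may normalize $\sum a_i=1$. A nonzero determinant and a total cost less than $1/h'$ then persist near $(O,a)$, and compactness gives a uniform $c$.

Choosing the forms greedily in order of cost, we find
\begin{equation}\label{eq:greedy}
\omega(O,a)=\int_0^\infty\dim\{W\in\uu:A_{ij}(W)=0\text{ whenever }a_j-a_i\le b\}\,db.
\end{equation}
Let $Y_1,\dots,Y_d$ be the columns of $O$. The subspace in \eqref{eq:greedy} consists of the $W$ for which $\ad_W$ maps $\operatorname{span}\{Y_j:a_j\le t\}$ into $\operatorname{span}\{Y_i:a_i<t-b\}$ for all $t$. So, for fixed $a$, the number $\omega$ depends only on the complete flag $\mathcal F$ defined by $O$. It is unchanged when $\mathcal F$ is moved by $\Ad(U)$, since $U$ normalizes $\uu$. It is upper semicontinuous in $\mathcal F$, since linear independence is an open condition.

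The closure of the orbit $\Ad(U)\mathcal F$ contains an invariant flag, by the usual fixed point argument. Namely, choose a basis $W_1,\dots,W_k$ of $\uu$ whose initial segments span ideals. For $i=1,\dots,k$ in turn, replace $\mathcal F$ by $\lim_{t\to\infty}\Ad(\exp tW_i)\mathcal F$. The limit exists because the Pl\"ucker coordinates are polynomial in $t$, and it is invariant under $W_1,\dots,W_i$. These replacements do not decrease $\omega$. We may therefore assume that all the matrices $(A_{ij}(W))$ are strictly upper triangular.

Let $\tau>0$ and $a_i'=a_i+i\tau$. For $W\ne0$ put
\[
w(W)=\min\{a_j'-a_i':A_{ij}(W)\ne0\}\ge\tau,
\]
and let $w(0)=\infty$. The sets $\{W:w(W)\ge b\}$ are subspaces, and $w([W,W'])\ge w(W)+w(W')$. A basis adapted to these subspaces is thus a weight system $w$. By \eqref{eq:greedy},
\[
|w|=\int_0^\infty\dim\{W:w(W)>b\}\,db\ge\omega(O,a).
\]
Every word of weight $>a_j'$ kills $Y_j$, so $\varphi(w)\le\sum a_j'$. Hence $h_*\omega(O,a)\le\sum a_j+d^2\tau$. Let $\tau\to0$.
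\end{proof}

For $g\in\mathrm{GL}(\g)$, the Gram--Schmidt process gives a decomposition
\begin{equation}\label{eq:QR}
\Ad(u)g=O(u)D(u)R(u),\qquad D(u)=\operatorname{diag}(e^{-a_i(u)}),
\end{equation}
with $O(u)$ orthogonal and $R(u)$ upper triangular with unit diagonal. The three factors are smooth and semialgebraic in $(\log u,g)$. We have $\sum a_i(u)=\Lambda$, where $\Lambda=-\log|\det g|$. Let $\mathcal E(g)$ be the set of $u$ such that
\[
\|\Ad(u)g\|\le1,\qquad0\le a_1(u)\le\dots\le a_d(u),\qquad|R_{ij}(u)|\le1\ \text{ for all }i,j.
\]
If $\|\Ad(u)g\|\le1$, order the columns of $\Ad(u)g$ by choosing at each step one that is farthest from the span of its predecessors. This shows that
\begin{equation}\label{eq:pivot}
\{u:\|\Ad(u)g\|\le1\}=\bigcup_\Pi\mathcal E(g\Pi),
\end{equation}
where $\Pi$ ranges over the permutation matrices.

\begin{proposition}\label{prop:sublevel}
We have $|\{u\in U:\|\Ad(u)g\|\le1\}|\le C|\det g|^{-1/h}$ for all $g\in\mathrm{GL}(\g)$. Consequently, $|F|\le CJ(F)^{1/h}$ for every nonempty bounded measurable $F\subset U$.
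\end{proposition}

\begin{proof}
By \eqref{eq:pivot} it suffices to bound $|\mathcal E(g)|$, and we may assume $\Lambda\ge0$. Differentiating \eqref{eq:QR} along $t\mapsto\exp(tW)u$ gives
\[
O^{-1}\ad_WO=O^{-1}\dot O+\dot DD^{-1}+D\dot RR^{-1}D^{-1}.
\]
The last term is strictly upper triangular, with entries $e^{a_j-a_i}(\dot RR^{-1})_{ij}$. On $\mathcal E(g)$ the matrices $O^{-1}$ and $R^{-1}$ are bounded. So each form $e^{-(a_j-a_i)^+}A_{ij}$ is a linear combination, with bounded coefficients, of the differentials of the functions $O_{lm}$, $a_l$ and $R_{lm}$.

Fix $h<h'<h_*$. The right invariant frame on $U$ has constant Haar volume. So Lemma \ref{lem:cost} and the Cauchy--Binet formula give
\[
\sum_\Phi|\det D\Phi(u)|\ge ce^{-\Lambda/h'}\qquad(u\in\mathcal E(g)),
\]
where $\Phi$ ranges over the $k$-tuples of these functions. Each $\Phi$ maps $\mathcal E(g)$ into a set of volume at most $(2+\Lambda)^k$. It satisfies \eqref{eq:area}, because replacing $a_l$ by the semialgebraic function $e^{-a_l}$ does not change the fibers. Hence
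\[
|\mathcal E(g)|\le C(2+\Lambda)^ke^{\Lambda/h'}\le Ce^{\Lambda/h}.
\]

For the second assertion, John's theorem provides $g$ such that
\begin{equation}\label{eq:John}
g\,\Omega_{\{e\}}\subset\Omega_F\subset\sqrt d\,g\,\Omega_{\{e\}}.
\end{equation}
Then $\|\Ad(u)g\|\le1$ on $F$, and $J(F)\le|\det g|^{-1}\le d^{d/2}J(F)$.
\end{proof}

\subsection{Log-convexity of tubes}
Let $\mathsf T$ be the group of upper triangular $d\times d$ matrices with unit diagonal, and let $\ell=\dim\mathsf T$. Lebesgue measure in the entries above the diagonal is a two-sided Haar measure. For $t=(t_{ij})_{i<j}$ with positive entries, put
\[
\Bx(t)=\{v\in\mathsf T:|v_{ij}|\le t_{ij}\text{ for }i<j\},\qquad t^\theta=(t_{ij}^\theta).
\]
We write $\mathbf1=t^0$.

\begin{lemma}\label{lem:tube}
Let $Z\subset\mathsf T$ be a bounded member of a fixed semialgebraic family, and let $V(t)=|\Bx(t)Z|$. Then
\[
V(t^\theta)\le C\,V(\mathbf1)^{1-\theta}V(t)^\theta\qquad(0\le\theta\le1),
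\]
where $C$ depends only on the family.
\end{lemma}

\begin{proof}
Let $A=\Bx(t^\theta)Z$. Choose a semialgebraic map $z:A\to Z$ with $vz(v)^{-1}\in\Bx(t^\theta)$. Write the entries of $vz(v)^{-1}$ above the diagonal as $t_{ij}^\theta b_{ij}(v)$, so that $|b_{ij}|\le1$. For $\lambda\in\R^\ell$, let $b_\lambda(v)\in\mathsf T$ have entries $\lambda_{ij}b_{ij}(v)$, and put $\Phi_\lambda(v)=b_\lambda(v)z(v)$. Regarding the numbers $t_{ij}^\theta$ as independent parameters, we can arrange that all these maps belong to one semialgebraic family.

For almost every $v$, the Jacobian is a polynomial in $\lambda$ of degree at most $\ell$:
\[
\det D\Phi_\lambda(v)=\sum_\alpha c_\alpha(v)\lambda^\alpha.
\]
If $|\lambda_{ij}|\le t_{ij}$ for all $i<j$, then $\Phi_\lambda(A)\subset\Bx(t)Z$, so $\int_A|\det D\Phi_\lambda|\le CV(t)$ by \eqref{eq:area}. Average over these $\lambda$ and use the equivalence of norms on polynomials of bounded degree. This gives $t^\alpha\int_A|c_\alpha|\le CV(t)$. The same argument with $\mathbf1$ in place of $t$ gives $\int_A|c_\alpha|\le CV(\mathbf1)$. Since $\Phi_{t^\theta}$ is the identity,
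\[
|A|\le\sum_\alpha t^{\theta\alpha}\int_A|c_\alpha|=\sum_\alpha\Big(\int_A|c_\alpha|\Big)^{1-\theta}\Big(t^\alpha\int_A|c_\alpha|\Big)^\theta\le CV(\mathbf1)^{1-\theta}V(t)^\theta.\qedhere
\]
\end{proof}

\subsection{Passing to a subset}\label{sec:step}
The next proposition is the inductive step. At the expense of a factor of about $e^{-L/h}$ in $|F|$, it enlarges $\Omega_F$ by a factor of about $e^L$ in volume. It is essential that the enlargement takes place inside the bounded dilate $e^L\Omega_F$.

\begin{proposition}\label{prop:step}
There is $c_0>0$ with the following property. Let $L\ge1$, and let $F\subset U$ be bounded and measurable, with $|F|>0$ and $J(F)\ge e^L$. Then there is a measurable $F'\subset F$ such that
\begin{align}
|F'|&\ge c_0(L+1)^{-d}e^{-L/h}|F|,\label{eq:loss}\\
\vol(\Omega_{F'}\cap e^L\Omega_F)&\ge c_0e^L\vol\Omega_F.\label{eq:gain}
\end{align}
\end{proposition}

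\begin{proof}
Take $g$ as in \eqref{eq:John}. Then $\Lambda\ge L$; put $\theta=L/\Lambda$. By \eqref{eq:pivot}, after permuting the columns of $g$ we may assume $|F\cap\mathcal E(g)|\ge|F|/d!$. On $\mathcal E(g)$ we have $0\le\theta a_i(u)\le L$. Sort the points by the integer parts of the numbers $\theta a_i(u)$. We find a vector $a=a(u_0)$, with $u_0\in\mathcal E(g)$, such that the set
\[
\mathcal E'=\{u\in\mathcal E(g):|a_i(u)-a_i|\le1/\theta\text{ for all }i\}
\]
satisfies $|F\cap\mathcal E'|\ge(L+1)^{-d}|F|/d!$. Put
\[
\Delta=\operatorname{diag}(e^{-a_i}),\qquad t_{ij}=e^{a_i-a_j}\le1\quad(i<j),\qquad Z=R(\mathcal E')\subset\Bx(\mathbf1).
\]
Note that $\Delta^s\Bx(t^s)\Delta^{-s}=\Bx(\mathbf1)$ for every $s$. The set $Z$ belongs to a fixed semialgebraic family, whose parameters are $g$ and the numbers $e^{-a_i\pm1/\theta}$.

\emph{Step 1: the volume of tubes around $Z$.} Fix a compact symmetric neighborhood $B$ of $e$ in $U$. Choose a maximal family of points $u_m\in\mathcal E'$ for which the sets $Bu_m$ are disjoint. These sets lie in $\{u:\|\Ad(u)g\|\le C\}$. By Proposition \ref{prop:sublevel}, there are at most $Ce^{\Lambda/h}$ of them.

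Every $u\in\mathcal E'$ lies in some $B^2u_m$. Then $\|\Ad(uu_m^{-1})\|\le C$, which by \eqref{eq:QR} means that $\|D(u)R(u)R(u_m)^{-1}D(u_m)^{-1}\|\le C$. Hence
\[
\|\Delta R(u)R(u_m)^{-1}\Delta^{-1}\|\le Ce^{2/\theta},
\]
and so $\Bx(t)R(u)\subset\Bx(Ce^{2/\theta}t)R(u_m)$. It follows that
\[
V(t)\le Ce^{\Lambda/h}e^{2\ell/\theta}|\Bx(t)|.
\]
Also $V(\mathbf1)\le C$. Since $\theta\Lambda=L$, Lemma \ref{lem:tube} yields
\begin{equation}\label{eq:tubevol}
V(t^\theta)\le Ce^{L/h}|\Bx(t^\theta)|.
\end{equation}

\emph{Step 2: the choice of $F'$.} For $v\in\mathsf T$ let
\[
F_v=\{u\in F\cap\mathcal E':v\in\Bx(t^\theta)R(u)\}.
\]
By Fubini's theorem, $\int|F_v|\,dv=|\Bx(t^\theta)|\,|F\cap\mathcal E'|$. The integrand vanishes outside $\Bx(t^\theta)Z$. By \eqref{eq:tubevol}, there is therefore $v$ in this set such that $F'=F_v$ satisfies \eqref{eq:loss}. Both $v$ and $v^{-1}$ are bounded.

\emph{Step 3: the gain in volume.} For $u\in F'$, the matrix $\Delta^\theta R(u)v^{-1}\Delta^{-\theta}$ is the inverse of an element of $\Bx(\mathbf1)$, so it is bounded. Since $a_i(u)\ge0$ and $\theta\le1$, we obtain for $\xi\in\R^d$
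\[
\|\Ad(u)g\xi\|=\|D(u)R(u)\xi\|\le\|D(u)^\theta R(u)\xi\|\le C\|\Delta^\theta R(u)\xi\|\le C\|\Delta^\theta v\xi\|.
\]
Since $\theta a_i\le L$, we also have $\|g\xi\|_F\le\|\xi\|\le Ce^L\|\Delta^\theta v\xi\|$. Thus $\Omega_{F'}\cap e^L\Omega_F$ contains $cgv^{-1}\Delta^{-\theta}\Omega_{\{e\}}$. As $\det\Delta^{-\theta}=e^L$, \eqref{eq:gain} follows from \eqref{eq:John}.
\end{proof}

\subsection{Hamming balls along a chain}
Every nonempty bounded $F\subset U$ has a subset $S$ of at most $d$ points such that
\begin{equation}\label{eq:sample}
\|Y\|_F\le2d^2\|Y\|_S\qquad(Y\in\g).
\end{equation}
To see this, consider all rows of the matrices $\Ad(u)$, $u\in F$. Choose $d$ of them whose determinant is, in absolute value, at least half the supremum. By Cramer's rule, every row is a combination of these with coefficients in $[-2,2]$.

\begin{lemma}\label{lem:chain}
Let $L\ge1$, let $r$ be admissible for $K$, and let $\PP$ be a $(K,\eta)$-partition with $\eta\le re^{-L}/(2d^2)$. Let $F_0\supset\dots\supset F_m$ be nonempty bounded sets such that every pair $(F_j,F_{j+1})$ satisfies \eqref{eq:gain}. Choose $S_j\subset F_j$ as in \eqref{eq:sample}. Then, for $x\in X$ and $I\subset\{0,\dots,m-1\}$, the set
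\[
Z_I=\{y:S_j\subset E(x,y)\text{ for all }j\in I\}
\]
has measure at most $(C_1e^{-L})^{\#I}$, where $C_1=4\cdot3^d/c_0$.
\end{lemma}

\begin{proof}
Assume $Z_I\ne\emptyset$. Consider the submultiplicative norms
\[
p_j=e^L\|\cdot\|_{F_j},\qquad q_j=\max(p_{j+1},\|\cdot\|_{F_j}).
\]
They satisfy $p_{j+1}\le q_j\le p_j$, and \eqref{eq:gain} says that $\vol\{q_j\le1\}\ge c_0e^L\vol\{p_j\le1\}$. For each of these norms $p$, define the open set $A(p)=\exp(\{p<r\})Z_I$. Then
\[
Z_I\subset A(p_j)\subset A(q_j)\subset A(p_{j+1}).
\]
So it suffices to prove that $\mu(A(p_j))\le C_1e^{-L}\mu(A(q_j))$ for $j\in I$.

Choose a maximal family $y_1,\dots,y_N\in Z_I$ for which the sets $\exp(\{q_j<r\})y_i$ are disjoint. For $u\in S_j$ we have $uy_i\in K$, so Lemma \ref{lem:measure} gives
\begin{equation}\label{eq:pack}
\mu(A(q_j))\ge\tfrac12Nr^d\vol\{q_j\le1\}.
\end{equation}
Let $y\in Z_I$. By maximality and \eqref{eq:BCH}, $y=\exp(Y)y_i$ for some $i$ and some $Y$ with $q_j(Y)\le3r$. If $u\in S_j$, then $uy=\exp(\Ad(u)Y)uy_i$ and $\|\Ad(u)Y\|\le3r$. But $uy$ and $uy_i$ lie in the same atom of $\PP$ inside $K$. Admissibility forces $\|\Ad(u)Y\|\le\eta$. By \eqref{eq:sample}, $p_j(Y)\le2d^2e^L\eta\le r$.

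Using \eqref{eq:BCH} again, we see that the sets $\exp(\{p_j\le3r\})y_i$ cover $A(p_j)$. Hence $\mu(A(p_j))\le2N(3r)^d\vol\{p_j\le1\}$. Comparing this with \eqref{eq:pack} proves the lemma.
\end{proof}

\subsection{Proof of Theorems \ref{thm:lower} and \ref{thm:main}(b)}
Fix $h<h_1<h_*$. We apply Propositions \ref{prop:sublevel} and \ref{prop:step} with the exponent $h_1$, and we may assume $c_0\le1$. Choose $\ve\in(0,\frac1{10}]$ such that $\gamma=1-12d\ve$ satisfies $\gamma h_1>h$. Put
\[
\lambda=L/h_1+d\log(L+1)-\log c_0,
\]
and fix $L\ge1$ so large that
\begin{equation}\label{eq:L}
\gamma(L-\log C_1)-\log2\ge h\lambda.
\end{equation}
Choose a compact $K$ with $\mu(K)\ge1-\ve^2$, and then a partition $\PP$ as in Lemma \ref{lem:chain}. None of these choices depends on $F$. By Lemma \ref{lem:cover}(ii), it suffices to show that, for every $x$, the set
\[
A=\{y:|E(x,y)\cap F|\ge(1-3\ve)|F|\}
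\]
has measure at most $C|F|^{-h}$. We may assume that $\mu(A)>0$ and that $|F|$ is large.

Let $\beta(u)=\mu\{y\in A:u\notin E(x,y)\}/\mu(A)$. The mean of $\beta$ over $F$ is at most $3\ve$. Hence $F_0=\{u\in F:\beta(u)\le6\ve\}$ has measure at least $|F|/2$. By Proposition \ref{prop:sublevel}, the hypothesis $J\ge e^L$ of Proposition \ref{prop:step} holds for every set whose measure exceeds a constant depending on $L$. Each application of Proposition \ref{prop:step} retains a proportion at least $e^{-\lambda}$ of the measure. We thus obtain a chain $F_0\supset\dots\supset F_m$ as in Lemma \ref{lem:chain}, with
\[
m\ge\lambda^{-1}\log|F|-C.
\]

Each $S_j$ consists of at most $d$ points of $F_0$. So, for each $j$, the proportion of $y\in A$ with $S_j\not\subset E(x,y)$ is at most $6d\ve$. By Markov's inequality, at least half of $A$ lies in the union of the sets $Z_I$ with $\#I\ge\gamma m$. Lemma \ref{lem:chain} and \eqref{eq:L} give
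\[
\mu(A)\le2\cdot2^m(C_1e^{-L})^{\gamma m}\le2e^{-h\lambda m}\le C|F|^{-h}.
\]
This proves Theorem \ref{thm:lower}. It follows that $\underline h_\mu\ge h_*$ along every F{\o}lner sequence, and Lemma \ref{lem:cover}(i) gives $\underline h_\mu\le\underline h_{\mathrm{top}}$.\qed

\section{The range of slow entropy and proof of Theorem \ref{thm:main}(c)}\label{sec:range}

We thin out a box at random. This lowers its volume but preserves its Hamming complexity. Adding a finite set then raises the Bowen complexity alone.

Assume that $\uu$ is not central, so that $\varphi(w)>0$ for every $w$. Fix $K$ with $\mu(K)\ge0.99$, and a partition $\PP$ as in Proposition \ref{prop:convex} for $\kappa=\frac14$. Let $\delta,K'$ be given by Theorem \ref{thm:thick}(ii) for $1$-thick sets.

\begin{lemma}\label{lem:construct}
Let $h_*<a<b<\infty$ and $\tau>0$, and let $T\subset U$ be compact with $|T|>0$. There are compact sets $F'\subset F$ containing $e$, of arbitrarily large measure, such that $F\setminus F'$ is finite and
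\begin{gather*}
|gF\triangle F|/|F|\le2|gT\triangle T|/|T|\qquad(g\in U),\\
N_H(F,\tfrac1{10},\PP)\ge|F|^{a-\tau},\qquad J(F')\le|F|^{a+\tau},\\
N_B(F,\delta/2,K')\ge|F|^{b-\tau},\qquad J(F)\le|F|^{b+\tau}.
\end{gather*}
\end{lemma}

\begin{proof}
Choose $w$ with $\varphi(w)/|w|<a$, and write $\varphi=\varphi(w)$ and $Q_n=Q_n^w$. Let $n$ be large; constants below do not depend on $n$. Put $N=\lceil n^{\varphi/a}\rceil$, so that $N=o(|Q_n|)$. Choose $u_1,\dots,u_N$ independently and uniformly in $Q_n$, and let
\[
F'=\{e\}\cup\bigcup_iTu_i\subset Q_{2n}.
\]
The probability that a given $Tu_i$ meets another of these sets is at most $N|T^{-1}T|/|Q_n|=o(1)$. Hence, with probability tending to one,
\begin{equation}\label{eq:size}
0.99N|T|\le|F'|\le N|T|.
\end{equation}

Suppose that $E=E(x,y)$ satisfies $|E\cap Q_n|<|Q_n|/4$. The random variables $|E\cap Tu_i|/|T|$ are independent and take values in $[0,1]$. Their mean is the average of $|E\cap tQ_n|/|Q_n|$ over $t\in T$. By the F{\o}lner property, it is at most $\frac13$ for large $n$, uniformly in $E$. By Hoeffding's inequality, the probability that
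\begin{equation}\label{eq:many}
\sum_i|E(x,y)\cap Tu_i|\ge\tfrac23N|T|
\end{equation}
is at most $e^{-2N/9}$. The remaining pairs $(x,y)$ have measure at most $Cn^{-\varphi}$, by Proposition \ref{prop:convex} and Lemma \ref{lem:box}. So we can fix the $u_i$ in such a way that \eqref{eq:size} holds and the pairs satisfying \eqref{eq:many} have measure at most $Cn^{-\varphi}$. By \eqref{eq:size}, the inequality $|E(x,y)\cap F'|\ge0.7|F'|$ implies \eqref{eq:many}. Lemmas \ref{lem:cover}(ii) and \ref{lem:box} now give
\[
N_H(F',\tfrac1{10},\PP)\ge cn^\varphi,\qquad J(F')\le Cn^\varphi.
\]

Let $n'=n^{b/a}\ge2n$. Choose a finite set $\Sigma\subset Q_{n'}$ such that every $u\in Q_{n'}$ has the form $gu'$, with $u'\in\Sigma$ and $g$ moving each point of $X$ by less than $\delta/4$. Put $F=F'\cup\Sigma\subset Q_{n'}$. Then
\[
N_B(F,\delta/2,K')\ge N_B(Q_{n'},\delta,K')\ge cn^{\varphi b/a},\qquad J(F)\le Cn^{\varphi b/a}.
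\]
The sets $F$ and $F'$ have the same Hamming distances and the same measure, which is comparable to $n^{\varphi/a}$. Finally, $|gF\triangle F|\le N|gT\triangle T|$. All the assertions follow for large $n$.
\end{proof}

Given $h_*\le a\le b\le\infty$, choose $h_*<a_j<b_j<\infty$ with $a_j\to a$ and $b_j\to b$. Let $(T_j)$ be any F{\o}lner sequence. Lemma \ref{lem:construct}, applied to $a_j,b_j,T_j$ and $\tau=1/j$, gives a F{\o}lner sequence $(F_j)$. Since $\PP,\delta,K'$ do not depend on $j$, the lower metric and topological slow entropies along it are at least $a$ and $b$. Theorem \ref{thm:thick}(i), applied to $F_j'$ and to $F_j$, shows that the upper ones are at most $a$ and $b$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Computation of examples and extensions}\label{sec:examples}

\subsection{Nonabelian horocyclic actions}
Let $\g$ be simple, and let $H\in\g\setminus\{0\}$ be such that $\ad_H$ is diagonalizable over $\R$. Denote its eigenspaces by $\g^{(c)}$ and its largest eigenvalue by $m$. Let $\uu=\bigoplus_{c>0}\g^{(c)}$, with the eigenvalues as weights. Then the slow entropy along $Q_n^w$ is
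\[
\frac{m\dim\g}{\operatorname{tr}(\ad_H|_\uu)}.
\]
Indeed, the vectors of $\g^{(c)}$ that centralize $\uu$ form a $\g^{(0)}$-invariant subspace. By the Poincar\'e--Birkhoff--Witt theorem, they generate an ideal contained in $\bigoplus_{c'\le c}\g^{(c')}$. By simplicity, they all vanish unless $c=m$. A longest word that does not kill a given nonzero $Y\in\g^{(c)}$ carries $Y$ into the centralizer of $\uu$, so it has weight $m-c$. Words of greater weight kill $Y$. Hence $\varphi(w)=\sum_c(m-c)\dim\g^{(c)}=m\dim\g$.

When the eigenvalues are $-1,0,1$, this is the value $\dim\g/\dim\uu$ of \cite[Theorem 1.4]{KKVW}. For the full upper triangular unipotent subgroup of $\mathrm{SL}_p(\R)$, the weights $j-i$ of the matrix units $E_{ij}$ are those of the lower central series. The slow entropy along word balls is therefore $6(p-1)/p$.

\subsection{First row actions}\label{sec:firstrow}
Let $\uu=\operatorname{span}\{E_{1,i+1}:1\le i\le k\}\subset\mathfrak{sl}(k+1,\R)$, with weights $w_1\le\dots\le w_k$. Up to scaling, every basis of $\uu$ is conjugate to the standard one. We have $\g=\uu\oplus\operatorname{End}(\uu)\oplus\uu^*$. The elementary endomorphism taking $e_i$ to $e_j$ has degree $w_i$. For $Y\in\uu^*$,
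\[
\ad_{e_i}\ad_{e_j}Y=-Y(e_i)e_j-Y(e_j)e_i,
\]
so $e_i^*$ has degree $w_i+w_k$. Therefore
\[
\frac{\varphi(w)}{|w|}=k+1+\frac{kw_k}{|w|},\qquad h_*=k+2.
\]
Here norm balls are optimal among all F{\o}lner sequences. For $k=2$ and $w=(1,2)$, the value is $13/3$.

Norm balls are not always optimal. Let $\uu\subset\mathfrak{sl}(2,\R)\oplus\mathfrak{sl}(3,\R)$ be spanned by one root vector from each factor. Then $\varphi(w)=3w_1+5w_2$ in this basis. Norm balls give $4$, while $h_*\le3$.

\subsection{Dependence on the lattice: proof of Proposition \ref{prop:lattice}}
Let $G$ be the Heisenberg group over the ring $A=\R\times\R$, with product
\[
(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy').
\]
Let $\mathcal O_1=\Z\times\Z$, and let $\mathcal O_2$ be $\Z[\sqrt2]$ under its two real embeddings. Let $\Gamma_s$ consist of the elements with coordinates in $\mathcal O_s$. Put $\mathbf e=(1,0)\in A$ and $u_t=(t\mathbf e,0,0)$. Writing $y=(y_1,y_2)$, we have
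\begin{equation}\label{eq:heis}
u_t(x,y,z)u_t^{-1}=(x,y,z+ty_1\mathbf e).
\end{equation}
The center acts on $G/\Gamma_s$ through the torus $\mathbb T_s=A/\mathcal O_s\cong\R^2/\Z^2$. The closure of $\R\mathbf e$ in $\mathbb T_s$ has dimension $s$. By equidistribution, we can choose $t_n\ge n$ so large that, for $s=1,2$, the set of $y_1\in[-1,1]$ for which both coordinates of $t_ny_1\mathbf e\in\mathbb T_s$ are within $1/n$ of $0$ has measure at most $Cn^{-s}$. Let
\[
F_n=\{0,t_n,\dots,(n-1)t_n\}+[0,\log n]\qquad(n\ge2).
\]
This is a F{\o}lner sequence with $|F_n|=n\log n$.

Write the points of the compact space $G/\Gamma_s$ as $g\Gamma_s$, with $g=(x,y,z)$ in a fixed compact set. By \eqref{eq:heis}, two points are $\delta$-close along $F_n$ as soon as their $g$ agree up to $c\delta$, their $y_1$ up to $c\delta/\log n$, and their $t_ny_1\mathbf e\in\mathbb T_s$ up to $c\delta/n$. Hence $N_B(F_n,\delta,X)\le Cn^s\log n$.

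For the lower bound, take an $(X,\eta)$-partition with $\eta$ small. Suppose that $|E(p,q)\cap F_n|\ge0.9|F_n|$. By \eqref{eq:heis}, $q=(x,y,z)p$ with $x,y=O(\eta)$. These conditions determine $x$, $y$ and the class of $z$ in $\mathbb T_s$. Moreover, $z+ty_1\mathbf e=O(\eta)$ in $\mathbb T_s$ whenever $u_t\in E(p,q)$. By Fubini's theorem there is $\sigma$ such that this holds at $t=\sigma+mt_n$ for at least $0.9n$ values of $m\in\{0,\dots,n-1\}$. So each coordinate character $\chi$ of $\mathbb T_s$ satisfies
\[
\Big|\sum_{m<n}\chi(t_ny_1\mathbf e)^m\Big|\ge n/2.
\]
Summing the geometric series, we see that both coordinates of $t_ny_1\mathbf e$ are within $1/n$ of $0$. For fixed $p$, the set of such $q$ has measure at most $Cn^{-s}$. Lemma \ref{lem:cover}(ii) gives $N_H(F_n,\frac1{30},\PP)\ge cn^s$. Together with Lemma \ref{lem:cover}(i), this shows that $h_\mu=\htop=s$.\qed

\subsection{Quasi-unipotent actions and other invariant measures}
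Suppose only that $\uu$ is nilpotent and that every $\ad_W$, $W\in\uu$, has purely imaginary spectrum. Decompose $\g\otimes\mathbb C$ into generalized weight spaces for $\uu$. This gives $\Ad(u)=s(u)\rho(u)$, where $s$ and $\rho$ are commuting representations of $U$, the image of $s$ is bounded, and $\rho$ is unipotent. Choose the norm on $\g$ to be $s$-invariant. Then $\|\Ad(u)Y\|=\|\rho(u)Y\|$. All the proofs apply with $\rho$ in place of $\Ad$ wherever polynomial dependence on $u$ is used, namely in Lemma \ref{lem:box}, Proposition \ref{prop:convex} and Sections \ref{sec:sublevel}--\ref{sec:step}. Thus Theorems \ref{thm:main}, \ref{thm:thick} and \ref{thm:lower} hold for these actions, with the nilpotent part of $\ad_W$ used in place of $\ad_W$ to define words, $\tilde\g_i$ and centrality.

Finally, let $\uu$ be $\ad$-unipotent and let $\nu$ be an ergodic $U$-invariant probability measure on $G/\Gamma$. By Ratner's theorem \cite{Ra}, $\nu$ is the invariant measure on a closed orbit of a connected subgroup $G'\subset G$ containing the image of $U$. Applying our results to this orbit, we obtain the same statements about the metric slow entropy of $\nu$, with $\operatorname{Lie}(G')$ in place of $\g$.

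\end{document}
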